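# Operational entanglement entropy of repulsively interacting fermion chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle number conservation lowers the Rényi entanglement entropy $S_\alpha$ to an operational value $S_\alpha^{\rm op}$. In the free Fermi gas the loss is $\frac12\ln S_\alpha+O(1)$. We prove that, for integer $\alpha$, the loss never exceeds this amount in the ground state of a fermion chain with nearest-neighbor repulsion, at any coupling, filling and disorder. It is given by a Gaussian formula, with an error of the order of the inverse number variance. Throughout the repulsive critical phase of the half-filled uniform chain, and for integer $\alpha\ge2$, we prove that an interval of length $\ell$ has operational entanglement of order $\ln\ell$ and a loss of $\frac12\ln\ln\ell+O(1)$. The proofs rest on a positive planar expansion for two copies of the ground state. This expansion also shows that number fluctuations bound entanglement from below in the presence of repulsion.

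---

Only part of the entanglement in a state of itinerant particles can be moved to a quantum register. When the total particle number $N$ is fixed, the part carried by fluctuations of the number $n$ in a subregion $A$ is out of reach of local operations. Wiseman and Vaccaro [1] quantified what remains of the von Neumann entropy. Barghathi, Herdman and Del Maestro [2] extended this measure to the Rényi entropies $S_\alpha=(1-\alpha)^{-1}\ln{\rm Tr}\rho_A^\alpha$. Their operational entropy falls short of $S_\alpha$ by

$$\Delta S_\alpha\equiv S_\alpha-S_\alpha^{\rm op}=H_{1/\alpha}(\{P_{n,\alpha}\}),\qquad P_{n,\alpha}=\frac{{\rm Tr}\,\mathcal P_{A_n}\rho_A^\alpha}{{\rm Tr}\,\rho_A^\alpha}.\tag{1}$$

Here $\mathcal P_{A_n}$ projects onto $n$ particles in $A$, and $H_\beta$ is the classical Rényi entropy. For the free Fermi gas they found that $P_{n,\alpha}$ is asymptotically normal, so that $S_\alpha^{\rm op}\approx S_\alpha-\frac12\ln S_\alpha$.

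The free-fermion asymptotics have since been refined [3]. For Gaussian states, entanglement is also bounded in terms of the number variance [4] and the number entropy [5], and Ref. [5] asks whether such relations survive interactions. For critical interacting chains, the double-logarithmic loss is a prediction of conformal field theory [6], supported by numerics [7]. It is not a consequence of number conservation alone: an attractive chain can have $S_\alpha^{\rm op}=0$ while $S_\alpha$ diverges [7]. Rigorous work on the six-vertex model now controls fluctuations and correlation functions of the critical chain [8–10], but does not address $\rho_A^\alpha$. To our knowledge, even the logarithmic growth of $S_2$ had not been proved for this chain at nonzero repulsion.

In this paper we treat interactions without field theory or perturbation theory. We consider

$$\mathcal H=\sum_{j=1}^L\left[-t_j\,(c_j^\dagger c_{j+1}+{\rm h.c.})+V_j\,n_jn_{j+1}+\mu_jn_j\right],\tag{2}$$

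with arbitrary $t_j>0$, $V_j\ge0$ and real $\mu_j$. The ring is periodic for odd $N$ and antiperiodic for even $N$. One $t_j$ may vanish, so open chains are included. Throughout, $\psi$ is the $N$-particle ground state and $A$ is any interval of $\ell$ sites.

This work contributes (1) a Lee–Yang theorem and entanglement inequalities for every chain of this form; (2) a Gaussian formula for $\Delta S_\alpha$ and an explicit bound valid at every size; and (3) a proof of the scaling law of Ref. [2] in an interacting critical phase. Complete proofs are in the supplementary material.

The starting point is the product $\psi(x)\psi(x')$ of amplitudes in two copies of the system. On the sites where the configurations $x$ and $x'$ differ, this product is a nonnegative combination of non-crossing diagrams. Hopping reconnects the diagrams, while repulsion fuses their blocks with a weight proportional to $V_j$. Every integer power of $\rho_A$ inherits this structure.

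Let $G_\alpha(z)=\sum_nP_{n,\alpha}z^n$, and let $\sigma_\alpha^2$ be the variance of $P_{n,\alpha}$. For every integer $\alpha\ge1$, the expansion shows that $G_\alpha$ has no zeros with ${\rm Re}\,z>0$, that $P_{n,\alpha}$ is log-concave, and that

$$\sigma_\alpha^2\le-\ln|G_\alpha(i)|^2\le S_{2\alpha}.\tag{3}$$

In particular $S_1\ge S_2\ge\sigma_1^2$, where $\sigma_1^2$ is the ordinary number variance. This extends the bounds of Ref. [4] to interacting states, with a smaller constant.

At $\alpha=1$ the second inequality in Eq. (3) is an equality for free fermions, and it can fail for arbitrarily weak attraction. To see the latter, take a uniform four-site ring with $N=\ell=2$. Let $a$ be the amplitude of the two alternating configurations and $b$ that of the other four. The eigenvalue equation gives $a^2-2b^2=abV/2t$, and the spectrum of $\rho_A$ is $b^2,b^2,(a\pm b)^2$. Hence $|G_1(i)|^2-{\rm Tr}\rho_A^2=a^3bV/t$, which has the sign of $V$.

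The location of the zeros and log-concavity together determine the loss of entanglement. For every integer $\alpha\ge1$,

$$\Delta S_\alpha=\tfrac12\ln\!\left(2\pi\,\alpha^{\alpha/(\alpha-1)}\sigma_\alpha^2\right)+O(\sigma_\alpha^{-2})\tag{4}$$

as $\sigma_\alpha\to\infty$, where $\alpha^{\alpha/(\alpha-1)}$ means $e$ at $\alpha=1$. The error bound depends only on $\alpha$, and not on $L$, $N$, $\ell$ or the couplings. At every size we also have

$$\Delta S_\alpha\le1+\ln\!\left(3+7\sqrt{\alpha S_\alpha}\right)\qquad(\text{integer }\alpha\ge1),\tag{5}$$

$$\Delta S_\alpha\le1+\ln\!\left(3+7S_\alpha\right)\qquad(\text{real }\alpha\ge1).\tag{6}$$

Thus $S_\alpha^{\rm op}/S_\alpha\to1$ along any sequence of repulsive chains whose entanglement diverges. The leading term $\frac12\ln S_\alpha$ in Eq. (5) is optimal, because free fermions attain it.

The same estimates cover the setting of Ref. [2]. For a Slater determinant, in any dimension and for any subregion, $P_{n,\alpha}$ is Poisson-binomial [2]. Our proof of Eq. (4) then applies to every real $\alpha>0$. Inserting the Fermi-gas relation $\sigma_\alpha^2\simeq\sigma_1^2/\alpha$ returns the formula found there.

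To obtain the dependence on $\ell$, we also need an upper bound on the entanglement. Label the sites so that $A=\{1,\dots,\ell\}$, and let $b_j$ be the Jordan–Wigner hard-core bosons. For $2\le\ell<L$, the same expansion gives

$$S_2\le-2\ln\langle b_1^\dagger b_\ell\rangle+\ln\tfrac32 .\tag{7}$$

Algebraic phase coherence therefore allows at most logarithmic growth of $S_2$.

Now take the uniform half-filled ring with $0\le V\le2t$, and let $L\to\infty$. This is the whole repulsive critical phase, including the Heisenberg point $V=2t$. We combine Eqs. (3)–(7) with a circuit estimate of Duminil-Copin, Karrila, Manolescu and Oulamara [8] and a correlation bound of Ryan [10]. Writing $\asymp$ for equality up to positive constant factors as $\ell\to\infty$, we obtain

$$S_\alpha^{\rm op}\asymp S_\alpha\asymp\ln\ell\quad(\text{real }\alpha>1),\qquad \Delta S_\alpha=\tfrac12\ln\ln\ell+O(1)\quad(\text{integer }\alpha\ge1).\tag{8}$$

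For integer $\alpha\ge2$ it follows that $S_\alpha^{\rm op}=S_\alpha-\frac12\ln S_\alpha+O(1)$.

In summary, repulsion cannot make the cost of the superselection rule exceed the free-fermion law by more than a constant, and the law holds throughout the repulsive critical phase at half filling. Our argument does not determine the prefactor of $\ln\ell$ in Eq. (8), and for $S_1$ and $S_1^{\rm op}$ it gives only a logarithmic lower bound. We have not proved Eqs. (4) and (5) for interacting chains at non-integer $\alpha$. Interactions of longer range or in higher dimensions fall outside the planar expansion.

The inequalities are also of experimental use. Equations (1) and (3) give

$$S_1^{\rm op}\ge-\ln\Big|\sum_ni^nP_{n,1}\Big|^2-H_1(\{P_{n,1}\}).\tag{9}$$

For a ground state of Eq. (2), a histogram of the particle number in $A$ therefore certifies operational entanglement. It requires neither replicas nor the values of the couplings.

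---

# Supplementary material

We first construct the two-copy expansion and use it to prove Eqs. (3) and (7). We then derive Eqs. (4)–(6), and finally Eq. (8).

We take $A=\{1,\dots,\ell\}$. The Jordan–Wigner transformation leaves $\rho_A$ unchanged and turns each hopping term into $-t_j(b_j^\dagger b_{j+1}+{\rm h.c.})$. By the Perron–Frobenius theorem, $\psi$ is unique and has positive amplitudes on all $N$-particle configurations.

## A POSITIVE EXPANSION FOR TWO COPIES

For free fermions, the expansion below reduces to the known Temperley–Lieb expansion of products of minors [11]. The term due to repulsion is analogous to the freezing move of the loop algorithm [12], applied here to the difference of two copies. Two-copy decompositions also underlie Sheffield's cluster swapping, which gives log-concavity for random surfaces [13], and the notion of windability [14].

Let $f:\{0,1\}^p\to[0,\infty)$ be a tensor whose $p$ legs lie in order on a circle. For two configurations $x,x'$, put $q=x+x'$. Call leg $j$ *single* if $q_j=1$. List the single legs as $j_1<\dots<j_r$, and define the staggered signs

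$$\tau_k=(-1)^k\,(x_{j_k}-x'_{j_k})\in\{\pm1\}.$$

The pairs $(x,x')$ and $(q,\tau)$ determine each other.

A *diagram* $\pi$ is a non-crossing partition of the single legs into blocks of even size. Set $\delta_\pi(\tau)=1$ if $\tau$ is constant on every block, and $\delta_\pi(\tau)=0$ otherwise. We call $f$ *planar-positive* if there are weights $W_{q,\pi}\ge0$ such that

$$f(x)f(x')=\sum_\pi W_{q,\pi}\,\delta_\pi(\tau)\qquad\text{for all }x,x'.\tag{S1}$$

For odd $r$ the sum is empty. For $r=0$ it contains only the empty diagram.

**Lemma 1.** *Planar positivity is preserved by:*

1. *rotating or reflecting the legs, or replacing every $x_j$ by $\bar x_j=1-x_j$;*
2. *juxtaposition, $(x,y)\mapsto f(x)g(y)$;*
3. *contraction of two adjacent legs, $f\mapsto\sum_af(\dots,a,\bar a,\dots)$;*
4. *positive multiples and limits.*

*Proof.* Since $r$ is even, each operation in (1) maps diagrams to diagrams and changes $\tau$ only by relabeling and an overall sign. For (2), place the two diagrams side by side.

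For (3), rotate so that the contracted legs come last. Let $a,a'$ be the summation variables of the two copies. If $a=a'$, neither leg is single and the term already has the form (S1). If $a\ne a'$, both legs are single, $\tau_{r-1}=\tau_r$, and we sum over this common sign. The sum merges the blocks of the two legs and deletes the legs. It gives a factor $2$ if they formed a block on their own. The resulting blocks are even, and they do not cross because the legs were adjacent.

Statement (4) holds because the right-hand sides of Eq. (S1) form a finitely generated cone, which is closed. ∎

We regard a matrix $O$ as a tensor through

$$\langle x_1\dots x_k|O|y_1\dots y_l\rangle=f(x_1,\dots,x_k,\bar y_l,\dots,\bar y_1).\tag{S2}$$

A matrix product is then a juxtaposition followed by adjacent contractions. A transpose is a reflection followed by $x\to\bar x$. Both therefore preserve planar positivity.

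**Lemma 2.** *A number-conserving two-site matrix $g$ with nonnegative entries is planar-positive if*

$$\kappa\equiv g_{10,10}\,g_{01,01}-g_{00,00}\,g_{11,11}-g_{10,01}\,g_{01,10}\ge0.$$

*Proof.* The tensor is supported on configurations with exactly two ones, so only $r=0,2,4$ occur. The case $r=0$ is trivial. For $r=2$, number conservation forces $\tau_1=\tau_2$. The two choices of this sign exchange the copies and so have equal weight.

For $r=4$, the nonzero products are:

- $g_{10,10}\,g_{01,01}$ for $\tau=\pm(+,+,+,+)$;
- $g_{00,00}\,g_{11,11}$ for $\tau=\pm(+,-,-,+)$;
- $g_{10,01}\,g_{01,10}$ for $\tau=\pm(+,+,-,-)$.

They are reproduced by

$$g_{00,00}\,g_{11,11}\,\delta_{\{14\}\{23\}}+g_{10,01}\,g_{01,10}\,\delta_{\{12\}\{34\}}+\kappa\,\delta_{\{1234\}}.\qquad∎$$

**Lemma 3.** *The state $\psi$ and the matrices $\rho_A^\alpha$, $\alpha=1,2,\dots$, are planar-positive.*

*Proof.* The hopping gate $e^{\epsilon t_j(b_j^\dagger b_{j+1}+{\rm h.c.})}$ has $\kappa=\cosh^2\epsilon t_j-1-\sinh^2\epsilon t_j=0$. The diagonal gate $e^{-\epsilon(V_jn_jn_{j+1}+\mu_jn_j)}$ has $\kappa=e^{-\epsilon\mu_j}(1-e^{-\epsilon V_j})\ge0$.

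An $N$-particle basis state $|x\rangle$ is planar-positive. A gate on any bond of the ring acts through rotations, a juxtaposition and two contractions. By the Trotter formula, $e^{-\beta\mathcal H}|x\rangle$ is planar-positive, and so is its normalized limit $\psi$ as $\beta\to\infty$.

Read $\psi$ through Eq. (S2) as a matrix $O$ with $k=\ell$. Then $\rho_A^\alpha=(OO^{\sf T})^\alpha$. ∎

## PROPERTIES OF $P_{n,\alpha}$ AND BOUNDS ON THE PURITY

As in the swap method [15], we compute a purity by exchanging two copies. In Eq. (S1) this exchange simply reverses signs $\tau_k$.

**Theorem 1.** *For integer $\alpha\ge1$ there are coefficients $\gamma_{k,m}\ge0$ such that*

$$G_\alpha(z)G_\alpha(w)=\sum_{k,m}\gamma_{k,m}(zw)^k(z+w)^m.\tag{S3}$$

*Moreover,*

$$\frac{{\rm Tr}\rho_A^{2\alpha}}{({\rm Tr}\rho_A^\alpha)^2}\le|G_\alpha(i)|^2.\tag{S4}$$

*Proof.* Let $R=\rho_A^\alpha/{\rm Tr}\rho_A^\alpha$, and let $|x|$ denote the particle number of $x$. Then

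$$G_\alpha(z)G_\alpha(w)=\sum_{x,x'}R_{xx}R_{x'x'}z^{|x|}w^{|x'|},\qquad{\rm Tr}R^2=\sum_{x,x'}R_{xx'}R_{x'x}.\tag{S5}$$

Fix $q=x+x'$ on $A$, with $r$ single sites and $d$ sites where $q_j=2$. In both sums the $2\ell$ legs of $R$ carry the pattern $(q_1,\dots,q_\ell,2-q_\ell,\dots,2-q_1)$. The two sums therefore involve the same weights $W$.

The $k$th single site gives the single legs $k$ and $2r+1-k$. Leg $k$ has sign $\tau_k$. Leg $2r+1-k$ has sign $\tau_k$ in the first sum and $-\tau_k$ in the second.

Fix a diagram, and place its $2r$ legs on a horizontal line. Draw its blocks as disjoint stars below the line, and join legs $k$ and $2r+1-k$ by concentric semicircles above it. This gives a plane graph $\Gamma$ with one vertex per block and edges labeled $1,\dots,r$. All its degrees are even. The vertical ray from the common center crosses the edges in order.

Let $k<k'$ be consecutive among the edge labels of one connected component $C$. Close the piece of the ray between these edges by a path in $C$. The resulting simple closed curve meets the other components only in the edges $k+1,\dots,k'-1$, once each. Those components have even degrees, so an even number of their edges leave the interior of the curve. Hence $k'-k$ is odd. The labels in $C$ thus alternate in parity, and the numbers $e_C$ and $o_C$ of even and odd labels satisfy $|e_C-o_C|\le1$.

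In the first sum of Eq. (S5), $\tau$ must be constant on each component. The diagram contributes its weight times

$$(zw)^d\prod_C\left(z^{e_C}w^{o_C}+z^{o_C}w^{e_C}\right).\tag{S6}$$

A component with an even number of edges gives the factor $2(zw)^{e_C}$. One with an odd number gives $(zw)^{\min(e_C,o_C)}(z+w)$. This proves Eq. (S3).

Let $\nu$ be the number of components. At $z=i$, $w=-i$, expression (S6) equals $2^\nu$ if every component has an even number of edges, and it vanishes otherwise.

In the second sum, the two ends of every edge must have opposite signs. The sum over $\tau$ is $2^\nu$ if $\Gamma$ is bipartite and zero otherwise. The number of edges in a bipartite component is the sum of the degrees on one side, which is even. Equation (S4) follows term by term. ∎

**Corollary 1.1.** *For integer $\alpha\ge1$:*

(a) *$G_\alpha$ has no zeros with ${\rm Re}\,z>0$, and $P_{n,\alpha}$ is the law of a sum of independent variables with values in $\{0,1,2\}$.*

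(b) *$P_{n,\alpha}$ is log-concave and its support is an interval.*

(c) *Equation (3) holds.*

*Proof.* (a) Setting $w=z^*$ in Eq. (S3) gives $|G_\alpha(z)|^2>0$ for ${\rm Re}\,z>0$. As in Ref. [16], $G_\alpha$ then splits into real linear and quadratic factors with nonnegative coefficients. Normalized at $z=1$, these are generating functions of the required variables.

(b) Binomial coefficients are symmetric and unimodal. Comparing coefficients in Eq. (S3) therefore gives $P_{a,\alpha}P_{b,\alpha}\le P_{a+1,\alpha}P_{b-1,\alpha}$ whenever $a<b$.

(c) A variable with probabilities $p_0,p_1,p_2$ has variance $v=p_1(p_0+p_2)+4p_0p_2$, and

$$|p_0+p_1e^{i\theta}+p_2e^{2i\theta}|^2=1-2p_1(p_0+p_2)(1-\cos\theta)-4p_0p_2\sin^2\theta\le1-v\sin^2\theta.$$

Multiplying over the independent variables gives

$$|G_\alpha(e^{i\theta})|^2\le e^{-\sigma_\alpha^2\sin^2\theta}.\tag{S7}$$

At $\theta=\pi/2$ this is the first inequality of Eq. (3). For the second, Eq. (S4) and $S_{2\alpha}\le S_\alpha$ give

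$$-\ln|G_\alpha(i)|^2\le(2\alpha-1)S_{2\alpha}-2(\alpha-1)S_\alpha\le S_{2\alpha}.\qquad∎$$

**Theorem 2.** *For $2\le\ell<L$, one has $2\langle b_1^\dagger b_\ell\rangle^2\le3\,{\rm Tr}\rho_A^2$. This is Eq. (7).*

*Proof.* Insert Eq. (S1) twice in $1=\sum_{x,x'}[\psi(x)\psi(x')]^2$. Draw one diagram $\pi$ inside the ring and the other, $\pi'$, outside it. This gives a plane graph with even degrees, one vertex per block and one edge per single site. If it has $\nu$ components, the sum over $\tau$ is $2^\nu$. Thus $W_{q,\pi}W_{q,\pi'}2^\nu$ defines a probability measure $\mathbb P$.

Now exchange the two copies on a set $X$ of sites, in one of the two factors. The sum over $\tau$ counts the assignments of signs to vertices that disagree exactly across the edges in $X$. It equals $2^\nu$ if those edges form a cut, meaning the edge boundary of a possibly empty vertex set. Otherwise it is zero. Hence

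$${\rm Tr}\rho_X^2=\mathbb P(\text{the edges in }X\text{ form a cut}).$$

Next take $X=\{1,\ell\}$ and keep only the terms with $q_1=q_\ell=1$. By number conservation, the exchange moves a particle between these sites in opposite directions in the two copies. Hence

$$2\langle b_1^\dagger b_\ell\rangle^2=\mathbb P(1\text{ and }\ell\text{ are single, and their edges form a cut}).\tag{S8}$$

Let $F_j$ be the face containing the arc of the ring between sites $j$ and $j+1$. In a plane graph, a set of edges is a cut exactly when every face occurs an even number of times among their sides. The edges in $\{1,\dots,j\}$ therefore form a cut exactly when $F_0=F_j$.

On the event in Eq. (S8), the faces $F_0,F_1,F_{\ell-1},F_\ell$ coincide in pairs. A graph with even degrees has no bridge, so $F_0\ne F_1$. Thus $F_0=F_{\ell-1}$ or $F_0=F_\ell$, and

$$2\langle b_1^\dagger b_\ell\rangle^2\le{\rm Tr}\rho_{\{1,\dots,\ell-1\}}^2+{\rm Tr}\rho_A^2.$$

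Tracing out one two-level site at most doubles the purity, which completes the proof. ∎

## ENTANGLEMENT LOST TO NUMBER FLUCTUATIONS

Let $p_n$ be the law of a sum of independent $\{0,1,2\}$-valued variables, with mean $\bar n$ and variance $\sigma^2$. Put $K(\lambda)=\ln\sum_np_ne^{\lambda(n-\bar n)}$.

The tilted law proportional to $p_ne^{\lambda n}$ is again such a sum. Each centered summand is bounded by $2$, so for all real $\lambda$

$$|K'''|\le2K'',\qquad|K''''|\le4K''.\tag{S9}$$

The first inequality gives $K''(\lambda)\le\sigma^2e^{2|\lambda|}$. Integrating twice,

$$K(\lambda)\le\tfrac14\sigma^2\left(e^{2|\lambda|}-1-2|\lambda|\right),\qquad\text{so}\quad K(\lambda)\le1.1\,\sigma^2\lambda^2\ \text{ for }|\lambda|\le1.\tag{S10}$$

**Theorem 3.** *Suppose in addition that $p_n$ is log-concave with interval support. For each $\beta>0$, uniformly over such laws as $\sigma\to\infty$,*

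$$H_\beta(\{p_n\})=\tfrac12\ln\!\left(2\pi\sigma^2\beta^{1/(\beta-1)}\right)+O(\sigma^{-2}).$$

*With $\beta=1/\alpha$ and Corollary 1.1, this gives Eq. (4).*

*Proof.* First suppose that $\bar n$ is an integer. Let $\chi(\theta)=\sum_np_ne^{i\theta(n-\bar n)}$, and define

$$Q_k=\frac{p_{k-1}+2p_k+p_{k+1}}4=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\cos^2(\theta/2)\,{\rm Re}\!\left[\chi(\theta)e^{-i(k-\bar n)\theta}\right].$$

The proof of Eq. (S7) gives $|\chi(\theta)|\le e^{-\sigma^2\sin^2\theta/2}$. On $|\theta|>\pi/2$ we have $\cos^2(\theta/2)\le\sin^2\theta$, so this region contributes $O(\sigma^{-3})$. The region $\sigma^{-2/3}<|\theta|\le\pi/2$ contributes less than any power of $1/\sigma$.

On $|\theta|\le\sigma^{-2/3}$, expanding each factor of $\chi$ gives

$$\ln\chi=-\tfrac12\sigma^2\theta^2-\tfrac i6K'''(0)\theta^3+O(\sigma^2\theta^4).$$

For bounded $k-\bar n$, the integrand is then $e^{-\sigma^2\theta^2/2}[1+O(\theta^2+\sigma^2\theta^4+\sigma^4\theta^6)]$. Hence $Q_k=(2\pi\sigma^2)^{-1/2}[1+O(\sigma^{-2})]$.

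The ratios $\eta_k=p_{k+1}/p_k$ are non-increasing, and $Q_{k+1}/Q_k$ is a weighted average of $\eta_{k-1},\eta_k,\eta_{k+1}$. Therefore

$$Q_{\bar n+2}/Q_{\bar n+1}\le\eta_{\bar n}\le\eta_{\bar n-1}\le Q_{\bar n-1}/Q_{\bar n-2}.$$

Both middle terms are $1+O(\sigma^{-2})$, which gives

$$p_{\bar n}=(2\pi\sigma^2)^{-1/2}\left[1+O(\sigma^{-2})\right].\tag{S11}$$

Now let $\bar n$ be arbitrary, and take an integer $n=\bar n+y\sigma$ with $|y|\le\sigma^{1/4}$. By Eq. (S9), the equation $K'(\lambda)=y\sigma$ has a solution $\lambda=y/\sigma+O(y^2/\sigma^2)$. The tilted law is log-concave, with mean $n$ and variance $K''(\lambda)$. Applying Eq. (S11) to it gives

$$p_n=\frac{e^{K(\lambda)-\lambda y\sigma}}{\sqrt{2\pi K''(\lambda)}}\left[1+O(\sigma^{-2})\right].$$

Taylor expansion, with remainders controlled by Eq. (S9), yields

$$\ln p_n=-\tfrac12\ln(2\pi\sigma^2)-\frac{y^2}2+\frac{K'''(0)}{6\sigma^3}(y^3-3y)+O\!\left(\frac{1+y^4}{\sigma^2}\right).\tag{S12}$$

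For all $n$, Eq. (S10) at $\lambda=\pm1/\sigma$ gives $p_n\le e^{1.1-|y|}$. The terms with $|y|>\sigma^{1/4}$ are therefore negligible in $\sum p_n^\beta$ and in $\sum p_n\ln p_n$.

Insert Eq. (S12) in the remaining terms and expand the exponential. By Poisson summation, lattice sums of a Gaussian times a polynomial equal the corresponding integrals up to negligible errors. The correction of order $1/\sigma$ is odd in $y$ and integrates to zero. We obtain

$$\sum_np_n^\beta=\frac{(2\pi\sigma^2)^{(1-\beta)/2}}{\sqrt\beta}\left[1+O(\sigma^{-2})\right],\qquad-\sum_np_n\ln p_n=\tfrac12\ln(2\pi e\sigma^2)+O(\sigma^{-2}).\qquad∎$$

**Theorem 4.** *Equation (5) holds for integer $\alpha\ge1$, and Eq. (6) holds for real $\alpha\ge1$.*

*Proof.* For real $m$ and $\Lambda>0$ we have $\sum_ne^{-|n-m|/\Lambda}\le1+2\Lambda$. For $\alpha>1$, Hölder's inequality gives

$$\sum_nP_{n,\alpha}^{1/\alpha}\le\Big(\sum_nP_{n,\alpha}e^{(\alpha-1)|n-m|/\Lambda}\Big)^{1/\alpha}(1+2\Lambda)^{1-1/\alpha}.$$

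By Jensen's inequality, for every positive $s\ge(\alpha-1)/\Lambda$,

$$\Delta S_\alpha\le\ln(1+2\Lambda)+\frac1{s\Lambda}\ln\sum_nP_{n,\alpha}e^{s|n-m|}.\tag{S13}$$

This extends to $\alpha=1$ by continuity.

For Eq. (6), let $m$ be the mean of $P_{n,1}$, and take $s=\alpha$ and $\Lambda=1+3.2S_\alpha$. Each block $B$ of $\rho_A$ satisfies ${\rm Tr}B^\alpha\le({\rm Tr}B)^\alpha$, so $P_{n,\alpha}\le e^{(\alpha-1)S_\alpha}P_{n,1}^\alpha$. Equation (S10) then gives

$$\frac1\alpha\ln\sum_nP_{n,\alpha}e^{\alpha|n-m|}\le S_\alpha+\ln\sum_nP_{n,1}e^{|n-m|}\le S_\alpha+\ln2+1.1\,\sigma_1^2.$$

The right-hand side is at most $\Lambda$, because $\sigma_1^2\le S_2\le2S_\infty\le2S_\alpha$. Hence $\Delta S_\alpha\le1+\ln(3+6.4S_\alpha)$.

If $S_\alpha\le\alpha$, Eq. (5) follows from Eq. (6). Otherwise let $m$ be the mean of $P_{n,\alpha}$, and take $\Lambda=\sqrt{\alpha S_\alpha}$ and $s=\alpha/\Lambda\le1$. Equation (3) gives $\sigma_\alpha^2\le S_\alpha$. By Eq. (S10), the last term of Eq. (S13) is at most $\ln2+1.1<1.8$. Therefore $\Delta S_\alpha\le1.8+\ln(1+2\Lambda)\le1+\ln(3+7\Lambda)$. ∎

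## THE CRITICAL CHAIN

Let $t_j=t$, $V_j=V\in[0,2t]$, $\mu_j=0$ and $N=L/2$. This is the XXZ chain with anisotropy $\Delta=-V/2t$, in the convention of Ref. [10]. Constants below may depend on $\alpha$ and $V/t$.

### Heights and known results

The Hamiltonian commutes with the transfer matrix $T$ of the six-vertex model with weights $\mathsf a=\mathsf b=1$ and $\mathsf c=\sqrt{2+V/t}\in[\sqrt2,2]$ [17]. By the Perron–Frobenius theorem, $\psi$ is the normalized limit of $T^M\mathbf 1$ as $M\to\infty$. Here $\mathbf 1$ is the sum of all half-filled configurations.

A six-vertex configuration is described by integer heights $h_F$ on the faces. Heights of adjacent faces differ by $1$, and their parity follows a fixed checkerboard. The weight is proportional to

$$\mathsf c^{-\frac14\sum(h_F-h_{F'})^2},\tag{S14}$$

where the sum runs over the two diagonal pairs of faces at each vertex.

We use two results from the literature.

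**(A)** (Ref. [8], Theorem 1.4.) *Let $1\le\mathsf c\le2$. There is $p>0$ such that the following holds for all large $r$. In any planar domain containing the box $(-2r,2r)^2$, with any admissible boundary heights in $\{-1,0,1\}$, the probability is at least $p$ that a circuit of adjacent faces with $h\ge2$ lies in this box and surrounds $(-r,r)^2$.*

**(B)** (Ref. [10], Theorem 1.1.) *For $-1\le\Delta\le\frac12$, the ground states of even rings converge on local observables as $L\to\infty$. In the limit, $\langle S_0^xS_j^x\rangle\ge C_1|j|^{-C_2}$ for some $C_1,C_2>0$.*

### Fluctuations on the replica surface

Fix an integer $\alpha\ge1$, and replace $\psi$ by $T^M\mathbf 1$ in Eq. (1). The trace of $\rho_A^\alpha$ becomes a six-vertex partition function on a surface $\Sigma$. This surface consists of $2\alpha$ cylinders, glued cyclically and alternately along $A$ and its complement. Their far ends are free.

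The surface is locally a square lattice, except at the two faces $u$ and $v$ at the ends of $A$, which all cylinders share. At half filling the height is single-valued on each cylinder, and the heights agree along the glued rows. Fixing $h_v=0$ gives

$$h_u=2n-\ell.\tag{S15}$$

As $M\to\infty$, the law of $n$ tends to $P_{n,\alpha}$. The symmetry $h\to-h$ gives $\bar n=\ell/2$.

We need the usual correlation inequalities for heights [8, 18]. We repeat the argument to show that it applies on $\Sigma$.

**Lemma 4.** *Consider the weight (S14) on $\Sigma$ with $h_v$ prescribed, or inside a circuit of faces with heights prescribed on the circuit.*

(a) *Raising the prescribed heights cannot lower the probability of an event that is increasing in $h$.*

(b) *If the prescribed heights lie in $\{0,1\}$, increasing functions of $|h|$ are positively correlated. Given $|h|$, each nonzero height is positive with probability at least $\frac12$.*

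*Proof.* Height functions are closed under pointwise maxima and minima, and $-(h_F-h_{F'})^2$ is supermodular. Holley's inequality gives (a).

For (b), write $h$ in terms of $|h|$ and the signs $s_F$ of the odd faces. Let $E$ be the set of even faces with $h\ne0$. The signs must agree around each face of $E$, and they equal $+1$ on prescribed odd faces. For a diagonal pair,

$$(h_F-h_{F'})^2=(|h_F|-|h_{F'}|)^2+4\cdot\mathbb 1[F,F'\text{ odd and }s_F\ne s_{F'}].$$

The weight of $|h|$ is therefore expression (S14), evaluated at $|h|$, times a ferromagnetic Ising partition function $Z(E)$ with these constraints.

Each constraint is a polynomial in the signs with nonnegative coefficients. The second Griffiths inequality gives $Z(E\cup E')Z(E\cap E')\ge Z(E)Z(E')$. Hence $|h|$ satisfies the FKG lattice condition. The claim about the sign is the first Griffiths inequality. ∎

**Lemma 5.** *There is $c>0$ such that $\sigma_\alpha^2\ge c\ln\ell$ for all large $\ell$ and all even $L\ge2\ell$.*

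*Proof.* Take $M\ge\ell$ and set $R_j=4^{-j}\ell$. Let $\mathcal A_j\subset\Sigma$ be the $\alpha$-sheeted square annulus around $u$ with radii $R_j$ and $2R_j$. We use $1\le j\le J$, where $J=\lfloor\log_4\ell\rfloor-j_0$ and $j_0$ is a large constant.

First suppose that the prescribed heights lie in $\{0,1\}$ and are located beyond the outer boundary of $\mathcal A_j$. Let $r=\lfloor R_j/10\rfloor$. Along the middle of the annulus, place a closed chain of at most $100\alpha$ boxes of half-width $2r$. Choose consecutive centers at sup-distance between $1.3r$ and $1.7r$. Each box is a planar domain.

For each box, consider the event that it contains a circuit with $|h|\ge2$ around the concentric box of half-width $r$. This event is increasing in $|h|$. By Lemma 4(b), conditioning on $|h|\le1$ on the boundary of the box can only lower its probability. By the Markov property and (A), the conditional probability is at least $p$. Using Lemma 4(b) again, all these events occur together with probability at least $p^{100\alpha}$.

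Consecutive inner boxes overlap, and each extends beyond the other's outer box. Consecutive circuits therefore intersect, and their union contains a circuit around $u$ with $|h|\ge2$. The sign of $h$ is constant along this circuit, and it is positive with conditional probability at least $\frac12$. Thus $\mathcal A_j$ contains a circuit around $u$ with $h\ge2$ with probability at least $p_*=\frac12p^{100\alpha}$.

Let $\mathcal O_j$ be the event that $\mathcal A_j$ contains a circuit around $u$ with $h\ge2j$. We have shown that $\mathcal O_1$ has probability at least $p_*$. On $\mathcal O_j$, condition on the outermost such circuit and on all heights on and outside it. The interior then has the six-vertex law with those boundary heights. By Lemma 4(a), lowering them to $\{2j,2j+1\}$ can only make $\mathcal O_{j+1}$ less likely. Applying the previous estimate to $h-2j$, we find that $\mathcal O_{j+1}$ has conditional probability at least $p_*$.

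Hence $\mathcal O_J$ has probability at least $p_*^J$. The annulus $\mathcal A_J$ lies within a bounded distance of $u$, so on this event $h_u\ge2J-2C$ for a constant $C$. Using Eq. (S15) and letting $M\to\infty$,

$$\sum_{n-\bar n\ge J-C}P_{n,\alpha}\ge p_*^J.$$

By Corollary 1.1(a), Eq. (S10) applies to $P_{n,\alpha}$. With $\lambda=1-\ln p_*$ it gives

$$\tfrac14e^{2\lambda}\sigma_\alpha^2\ge K(\lambda)\ge\lambda(J-C)+J\ln p_*=J-\lambda C.\qquad∎$$

### Scaling of the operational entanglement

**Theorem 5.** *For $0\le V\le2t$ at half filling, Eq. (8) holds in the limit $L\to\infty$. In addition, $S_1^{\rm op}\ge c\ln\ell$ for some $c>0$ and all large $\ell$.*

*Proof.* By (B), $\rho_A$ converges at fixed $\ell$. All the estimates above are uniform in $L$, so they pass to the limit.

Since $\langle b_1^\dagger b_\ell\rangle=2\langle S_1^xS_\ell^x\rangle$, Theorem 2 and (B) give $S_2\le C\ln\ell$. For integer $\alpha\ge1$, Lemma 5 and Eq. (3) then give

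$$c\ln\ell\le\sigma_\alpha^2\le S_{2\alpha}\le S_2\le C\ln\ell.$$

Equation (4) now yields $\Delta S_\alpha=\frac12\ln\ln\ell+O(1)$.

For real $\alpha\ge1$ we have $S_\alpha\ge S_\infty\ge\frac12S_2\ge\frac12\sigma_1^2$. For $\alpha>1$ we also have $S_\alpha\le\frac\alpha{\alpha-1}S_\infty\le\frac\alpha{\alpha-1}S_2$. Thus $S_\alpha\asymp\ln\ell$ for $\alpha>1$, and the lower bound also holds at $\alpha=1$. By Eq. (6), $S_\alpha^{\rm op}/S_\alpha\to1$, so the same bounds hold for $S_\alpha^{\rm op}$. ∎
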